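\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[top=3cm,bottom=2cm]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\n}[1]{\mathscr{#1}}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Optimal Control of the Multiphase Stefan Problem\\ via a Single Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorems of Abdulla and Poggi on boundary flux control of the one-dimensional multiphase Stefan problem: an optimal control exists, and the finite difference control problems converge with respect to functional and control. The discrete energy is bounded by a linear function of the maximum norm, and in one space dimension it also controls a H\"older norm. One estimate therefore yields boundedness, uniform convergence of the states, and convergence of the costs. No maximum principle, adjoint problem or abstract approximation criterion is needed. One assertion of the original statement, the weak $W_2^{1,1}$ convergence of the interpolated states, is false on some grids because of one initial value that the scheme never uses. We determine exactly when it holds, and prove it on all grids once that value is reset.

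\section{Description of Main Results}

\subsection{Introduction and Motivation}

Let $D=(0,\ell)\times(0,T]$. In the multiphase Stefan problem with transition temperatures $u^1<\dots<u^J$ and latent heats $\gamma_j>0$, the temperature $u$ and the interfaces $\xi_j$ satisfy
\begin{gather}
\alpha(u)u_t-(k(u)u_x)_x=f\quad\text{in } D\cap\{u\ne u^1,\dots,u^J\},\label{pde}\\
u=u^j,\qquad [k(u)u_x]=\gamma_j\xi_j'(t)\quad\text{on } x=\xi_j(t),\\
u|_{t=0}=\phi,\qquad k(u)u_x|_{x=0}=g,\qquad k(u)u_x|_{x=\ell}=p.\label{data}
\end{gather}
The coefficients $\alpha,k$ are positive and piecewise $C^1$, with jumps at the $u^j$. The bracket is the limit from the colder phase minus the limit from the warmer one. Weak solutions go back to Kamenomostskaya \cite{Kam} and Oleinik \cite{Ol}; see also \cite{LSU}.

\medskip
\noindent\textbf{Inverse Multiphase Stefan Problem.} Recover the flux $g$, together with $u$ and the $\xi_j$, from \eqref{pde}--\eqref{data} and a measurement $u(\ell,t)=\nu(t)$.
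\medskip

Boundary control of two-phase Stefan problems and its approximation were studied, among others, in \cite{NT,BKR}. Motivated by laser ablation of tissue, Abdulla and Poggi \cite{AP} turned the inverse problem above into an optimal control problem and discretized it by finite differences. They proved existence of an optimal control and convergence of the discrete problems. Their proof constructs the discrete state by successive approximations, bounds it by a weighted discrete maximum principle, and inserts that bound into an energy estimate. It obtains uniqueness from a regularized adjoint equation, proves weak continuity of the cost, and finally verifies the three conditions of an approximation criterion of Vasil'ev. Abdulla and Cosgrove \cite{AC1} follow the same plan for general one-dimensional parabolic operators. Several space dimensions are treated in \cite{AP2,AC2}.

Our purpose is to shorten the proof for the problem of \cite{AP}. Let $N^2$ be the discrete energy and $M$ the maximum norm of the discrete state. The energy computation gives $N^2\le C(1+M)$, and an elementary one-dimensional inequality gives $M\le C(1+N)$. Hence both are bounded, and the maximum principle can be dropped. The same inequality makes the discrete states equicontinuous. They then converge uniformly, so the limits of the discontinuous nonlinearity and of the boundary cost can be read off directly. One chain of inequalities then proves both main theorems.

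The individual tools are known. The scheme and the test vector in the energy estimate are those of \cite{AP}. Solving an implicit enthalpy step by convex minimization is classical \cite{El}, as is the embedding in Lemma~\ref{holder}. The test function in Lemma~\ref{unique} is Oleinik's, from the theory of the filtration equation \cite{OKC}, \cite[Chapter 5]{Va}. The last step is the usual argument for convergence of minimizers under $\Gamma$-convergence \cite{DM}. For compactness proofs of uniform-in-time convergence for general Stefan-type schemes, see \cite{DE}.

The rest of this section sets up the problems and states the results. Section~\ref{prelim} contains four elementary lemmas. Section~\ref{proofs} contains the estimate, the passage to the limit and the proofs of the main theorems. It ends with two examples concerning the formulation in \cite{AP}.

\subsection{Notation of Sobolev Spaces}

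As in \cite{LSU}, $W_2^1$ of an interval consists of the functions $a$ with $a,a'\in L_2$. The space $W_2^{1,0}(D)$ consists of the $w$ with $w,w_x\in L_2(D)$, and $W_2^{1,1}(D)$ requires $w_t\in L_2(D)$ as well. All carry their usual Hilbert norms. The letter $C$ denotes constants that depend on the data and on the radius $R$ below, but not on the grid or the control.

\subsection{Multiphase Stefan Optimal Control Problem}

Put $F(u)=\int_{u^1}^uk(y)\,dy$ and
\[
v=F(u),\qquad v^j=F(u^j),\qquad \Phi=F(\phi),\qquad \Gamma=F(\nu).
\]
Let $b$ be an increasing function that has derivative $(\alpha/k)\circ F^{-1}$ off the points $v^j$ and jumps by $\gamma_j$ at $v^j$. We write $b(v)^\pm$ for its one-sided limits. The problem becomes
\[
b(v)_t-v_{xx}=f,\qquad v|_{t=0}=\Phi,\qquad v_x|_{x=0}=g,\qquad v_x|_{x=\ell}=p.
\]

\noindent\textbf{Definition.} A function $v\in W_2^{1,1}(D)\cap L_\infty(D)$ is a \emph{weak solution} if there is a measurable $B$ with $b(v)^-\le B\le b(v)^+$ a.e.\ in $D$ such that
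\begin{equation}\label{weak}
\int_D\big(-B\psi_t+v_x\psi_x-f\psi\big)\,dx\,dt-\int_0^\ell b(\Phi)\psi(x,0)\,dx
=\int_0^T\big(p\,\psi(\ell,t)-g\,\psi(0,t)\big)\,dt
\end{equation}
for all $\psi\in W_2^{1,1}(D)$ with $\psi(\cdot,T)=0$.
\medskip

The wording of \cite{AP} asks for \eqref{weak} with every such $B$. What is constructed there is a solution for some $B$, and this is also the definition in \cite{AC2}. A solution in the first sense is one in the second, so our results cover the literal wording whenever it defines a cost functional. Example~\ref{mushy} shows that it need not define one.

Fix $R>0$, and let $v(x,t;g)$ be the weak solution with flux $g$. Its existence and uniqueness are proved below. \emph{Problem $\mathcal I$} is to minimize
\[
\n J(g)=\|v(\ell,\cdot\,;g)-\Gamma\|^2_{L_2(0,T)}\qquad\text{over}\qquad
\n G_R=\{g:\|g\|_{W_2^1(0,T)}\le R\}.
\]
The infimum is denoted by $\n J_*$ and the set of minimizers by $\n G_*$.

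\subsection{Discrete Optimal Control Problem}

Let $\tau=T/n$, $t_k=k\tau$, $h=\ell/m$ and $x_i=ih$, where $m=m(n)\to\infty$ at an arbitrary rate. Difference quotients are written $y_{ix}=(y_{i+1}-y_i)/h$ and $y_{k\bar t}=(y_k-y_{k-1})/\tau$. For a function $a(t)$, let $a_k$ be its mean over $(t_{k-1},t_k)$. For $i<m$, let $\Phi_i$ be the mean of $\Phi$ over $(x_i,x_{i+1})$, and let $f_{ik}$ be the mean of $f$ over $(x_i,x_{i+1})\times(t_{k-1},t_k)$. Put $\Phi_m=\Phi(\ell)$. The discrete controls form the set
\[
\n G_R^n=\Big\{[g]_n=(g_0,\dots,g_n):\ \sum_{k=1}^n\tau\big(g_k^2+g_{k\bar t}^2\big)\le R^2\Big\}.
\]
The map $\n Q_n$ sends $g\in\n G_R$, extended by $g(0)$ to $t<0$, to its means $(g_0,\dots,g_n)$. The map $\n P_n$ sends $[g]_n$ to the piecewise linear function $g^n$ with $g^n(t_k)=g_k$. Finally, $b_n=b*\omega_n$, where $\omega_n\ge0$ is a smooth kernel of integral one supported in $[-1/n,1/n]$.

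\medskip
\noindent\textbf{Discrete State Vector.} Given $[g]_n$, this is the family $v(0),\dots,v(n)\in\R^{m+1}$ such that $v_i(0)=\Phi_i$ and, for $k=1,\dots,n$,
\begin{equation}\label{scheme}
\sum_{i=0}^{m-1}h\Big[\big(b_n(v_i(k))\big)_{\bar t}\,\eta_i+v_{ix}(k)\eta_{ix}-f_{ik}\eta_i\Big]=p_k\eta_m-g^n_k\eta_0
\qquad\text{for all }\eta\in\R^{m+1}.
\end{equation}

\emph{Problem $\mathcal I_n$} is to minimize
\[
\n I_n([g]_n)=\sum_{k=1}^n\tau\,(v_m(k)-\Gamma_k)^2
\]
over $\n G_R^n$. Its infimum is $\n I_{n*}$. We write $\hat v^\tau$ for the continuous function on $\overline D$ that is bilinear on each grid cell and equals $v_i(k)$ at $(x_i,t_k)$.

Taking $\eta=(0,\dots,0,1)$ in \eqref{scheme} gives
\begin{equation}\label{last}
v_m(k)=v_{m-1}(k)+hp_k,\qquad k=1,\dots,n.
\end{equation}
The initial value $v_m(0)$ need not obey such a relation, and it occurs in neither \eqref{scheme} nor $\n I_n$. Let $V^n$ be the bilinear interpolation obtained after resetting this one value to $\Phi_{m-1}+hp_1$. Thus $V^n=\hat v^\tau$ outside the corner cell at $(\ell,0)$, and at that corner $\hat v^\tau-V^n$ equals
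\[
d_n=\Phi(\ell)-\Phi_{m-1}-hp_1 .
\]

\subsection{Formulation of the Main Results}

We assume throughout that
\[
f\in L_2(D),\qquad p\in W_2^1(0,T),\qquad \Phi\in W_2^1(0,\ell),\qquad \Gamma\in L_2(0,T),
\]
and that each set $\{\Phi=v^j\}$ has measure zero. We also assume that $b$ is defined on $\R$ and that, for some $\bar b>0$,
\begin{equation}\label{bbar}
b(y)-b(z)\ge\bar b\,(y-z)\qquad\text{whenever } y\ge z.
\end{equation}
These are the hypotheses used in \cite{AP}, except that $f$ need not be bounded. There, the conditions on $b$ are drawn from the behavior of $\alpha$ and $k$ at infinity, which is to be understood at both ends of the line, as in \cite{AP2}. Averaging \eqref{bbar} against $\omega_n$ gives
\begin{equation}\label{bn}
b_n'\ge\bar b,\qquad b(y-1/n)\le b_n(y)\le b(y+1/n).
\end{equation}

\begin{theorem}\label{existence}
Each $g\in\n G_R$ has exactly one weak solution, and $\n G_*\neq\emptyset$.
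\end{theorem}

\begin{theorem}\label{convergence}
We have $\n I_{n*}\to\n J_*$. Suppose that $[g]_n\in\n G_R^n$ and $\n I_n([g]_n)\le\n I_{n*}+\ep_n$ with $\ep_n\to0$. Then every subsequence of $g^n=\n P_n([g]_n)$ has a further subsequence that converges to some $g_*\in\n G_*$ weakly in $W_2^1(0,T)$ and uniformly, hence strongly in $L_2(0,T)$. Along it, with $v=v(x,t;g_*)$:
\begin{enumerate}
\item[\rm(a)] $V^n\to v$ weakly in $W_2^{1,1}(D)$ and uniformly on $\overline D$;
\item[\rm(b)] $\hat v^\tau\to v$ weakly in $W_2^{1,0}(D)$ and uniformly on $\overline D$;
\item[\rm(c)] $\hat v^\tau\to v$ weakly in $W_2^{1,1}(D)$ if and only if $hd_n^2/\tau$ stays bounded. In particular this holds whenever $h^2=O(\tau)$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{AP}, with one necessary correction. The convergence in (c) is asserted there for all grids, and Example~\ref{corner} shows that this is false. Part (c) gives its exact range of validity, and part (a) restores it for all grids without changing the discrete control problem.

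\section{Preliminary Results}\label{prelim}

\begin{lemma}\label{discrete}
Each $[g]_n$ has exactly one discrete state vector.
\end{lemma}
\begin{proof}
Given $v(k-1)$, identity \eqref{scheme} says that $v(k)$ is a critical point of
\[
y\mapsto\sum_{i=0}^{m-1}h\Big[\frac1\tau\int_0^{y_i}\big(b_n(s)-b_n(v_i(k-1))\big)\,ds+\frac12y_{ix}^2-f_{ik}y_i\Big]-p_ky_m+g_k^ny_0 .
\]
The Hessian dominates the form $\sum_{i<m}h(\bar b\eta_i^2/\tau+\eta_{ix}^2)$, which is positive definite on $\R^{m+1}$. So the function is strongly convex and has exactly one critical point.
\end{proof}

\begin{lemma}\label{maps}\leavevmode
\begin{enumerate}
\item[\rm(a)] If $a_k$ are the means of $a\in W_2^1$ over consecutive intervals of length $\sigma$, then $\sum_k(a_k-a_{k-1})^2/\sigma\le\|a'\|_{L_2}^2$.
\item[\rm(b)] If $g\in\n G_R$, then $\n Q_ng\in\n G_R^n$ and $\n P_n\n Q_ng\to g$ uniformly.
\item[\rm(c)] If $[g]_n\in\n G_R^n$, then $\|g^n\|_{W_2^1(0,T)}\le(1+\tau)R$.
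\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $a_k-a_{k-1}=\int a'\Lambda_k$, where $\Lambda_k$ is the hat function of height one on the two intervals involved. Since $\int\Lambda_k=\sigma$, the Cauchy--Schwarz inequality gives $(a_k-a_{k-1})^2\le\sigma\int(a')^2\Lambda_k$. Now use $\sum_k\Lambda_k\le1$.

(b) The first claim follows from Jensen's inequality and from (a) on $(-\tau,T)$. The second follows from the uniform continuity of $g$.

(c) Let $s=g_k$ on $(t_{k-1},t_k)$. Then $\|s\|_{L_2}^2+\|(g^n)'\|_{L_2}^2\le R^2$ and $|g^n-s|\le\tau|(g^n)'|$. Apply the triangle inequality in $L_2\times L_2$.
\end{proof}

\begin{lemma}\label{unique}
Each $g$ has at most one weak solution.
\end{lemma}
\begin{proof}
Let $(v,B)$ and $(\tilde v,\tilde B)$ satisfy \eqref{weak}, and put $w=v-\tilde v$. Subtract the two identities and take $\psi(x,t)=\int_t^Tw(x,s)\,ds$. Since $\psi_t=-w$ and $w_x\psi_x=-\frac12(\psi_x^2)_t$, we get from \eqref{bbar}
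\[
0=\int_D(B-\tilde B)w\,dx\,dt+\frac12\int_0^\ell\Big(\int_0^Tw_x\,dt\Big)^2dx\ \ge\ \bar b\,\|w\|_{L_2(D)}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{holder}
Let $w$ be Lipschitz on $\overline D$, and put $N(w)=\|w_t\|_{L_2(D)}+\sup_t\|w_x(\cdot,t)\|_{L_2(0,\ell)}$. Then
\[
|w(x,t)-w(y,s)|\le C\,N(w)\big(|x-y|^{1/2}+|t-s|^{1/4}\big),\qquad C=C(\ell,T).
\]
\end{lemma}
\begin{proof}
Write $N=N(w)$. By Cauchy--Schwarz, $|w(x,t)-w(y,t)|\le N|x-y|^{1/2}$. For $s<t$, let $I\subset[0,\ell]$ be an interval of length $r=\ell\sqrt{(t-s)/T}$ containing $x$. Comparing $w(x,\cdot)$ with its mean over $I$ at the times $s$ and $t$ gives
\[
|w(x,t)-w(x,s)|\le2N\sqrt r+\frac1r\int_s^t\!\!\int_I|w_t|\le 2N\sqrt r+N\sqrt{\frac{t-s}{r}}=CN(t-s)^{1/4}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Energy Estimate for the Discrete Stefan Problem}

\begin{theorem}\label{energy}
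For all $n$, $m$ and $[g]_n\in\n G_R^n$, we have $N(V^n)+\max_{\overline D}|V^n|\le C$.
\end{theorem}
\begin{proof}
In this proof $v_m(0)$ has its reset value. Put $N=N(V^n)$, $M=\max|V^n|$ and $\|y\|_h^2=\sum_{i<m}hy_i^2$. Take $\eta=2(v(k)-v(k-1))$ in \eqref{scheme}. Use $b_n'\ge\bar b$ on the first term, $2y(y-z)\ge y^2-z^2$ on the second, and $2yz\le y^2/\bar b+\bar bz^2$ on the third. Summing over $k=1,\dots,q$, where $q\le n$, gives
\begin{multline}\label{main}
\bar b\sum_{k=1}^q\tau\|v_{\bar t}(k)\|_h^2+\|v_x(q)\|_h^2\le\|v_x(0)\|_h^2+\frac1{\bar b}\|f\|_{L_2(D)}^2\\
+2\sum_{k=1}^q\Big[p_k\big(v_m(k)-v_m(k-1)\big)-g_k^n\big(v_0(k)-v_0(k-1)\big)\Big].
\end{multline}
By Lemma~\ref{maps}(a), $\|v_x(0)\|_h^2\le\|\Phi'\|_{L_2}^2+hp_1^2\le C$. For $a=p$ or $a=g^n$ and numbers $|y_k|\le M$, summation by parts and Lemma~\ref{maps}(a),(c) give
\[
\Big|\sum_{k=1}^qa_k(y_k-y_{k-1})\Big|\le M\Big(|a_1|+|a_q|+\sum_{k=2}^q|a_k-a_{k-1}|\Big)\le M\big(2\max|a|+\sqrt T\,\|a'\|_{L_2}\big)\le CM.
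\]
So the right side of \eqref{main} is at most $C(1+M)$.

The left side controls $N^2$. Indeed, $\|V^n_x(\cdot,t)\|_{L_2}\le\max_{0\le k\le n}\|v_x(k)\|_h$ by convexity. Moreover, \eqref{last} and the reset give $v_{m\bar t}(k)=v_{m-1,\bar t}(k)+hp_{k\bar t}$ for all $k\ge1$, where we set $p_0=p_1$. Hence
\[
\|V^n_t\|_{L_2(D)}^2\le\sum_{k=1}^n\tau\sum_{i=0}^mhv_{i\bar t}^2(k)\le3\sum_{k=1}^n\tau\|v_{\bar t}(k)\|_h^2+2h^3\|p'\|_{L_2}^2 .
\]
Thus $N^2\le C(1+M)$. On the other hand, Lemma~\ref{holder} gives $M\le|V^n(0,0)|+CN\le\max|\Phi|+CN$. Therefore $N^2\le C(1+N)$, which bounds $N$ and then $M$.
\end{proof}

\subsection{Convergence of the Method of Finite Differences}

\begin{theorem}\label{limit}
Let $[g]_n\in\n G_R^n$, and suppose that $g^n\to g\in\n G_R$ uniformly as $n\to\infty$ through some set of indices. Then the weak solution $v=v(x,t;g)$ exists. Along the same indices, $V^n\to v$ uniformly and weakly in $W_2^{1,1}(D)$, and $\n I_n([g]_n)\to\n J(g)$.
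\end{theorem}
\begin{proof}
By Theorem~\ref{energy} and Lemma~\ref{holder}, the $V^n$ are uniformly bounded, equicontinuous, and bounded in $W_2^{1,1}(D)$. So every subsequence has a further subsequence that converges uniformly and weakly in $W_2^{1,1}(D)$ to some continuous $v$. Since $V^n(x_i,0)=\Phi_i$ for $i<m$, we have $v(\cdot,0)=\Phi$. We show that $v$ is a weak solution. Lemma~\ref{unique} then gives convergence of the full sequence.

Take $\psi\in C^1(\overline D)$ with $\psi(\cdot,T)=0$. Such functions are dense among the test functions in \eqref{weak}, so it suffices to consider them. For $x_i\le x<x_{i+1}$, let $\psi^h(x,t)=\psi(x_i,t)$, and let $B^n(x,\cdot)$ be the piecewise linear function with $B^n(x,t_k)=b_n(v_i(k))$. For $t_{k-1}<t\le t_k$, let $v^\tau(x,t)=V^n(x,t_k)$. Write $f^\tau,p^\tau,g^{n,\tau},\Gamma^\tau$ for the step functions with values $f_{ik},p_k,g^n_k,\Gamma_k$.

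For each $t\in(t_{k-1},t_k)$, put $\eta_i=\psi(x_i,t)$ in \eqref{scheme}. Integrate over $(0,T)$, and integrate the term $B^n_t\psi^h$ by parts in $t$. The result is the exact identity
\begin{multline}\label{approx}
\int_D\big(-B^n\psi^h_t+v^\tau_x\psi_x-f^\tau\psi^h\big)\,dx\,dt-\int_0^\ell B^n(x,0)\psi^h(x,0)\,dx\\
=\int_0^T\big(p^\tau\psi(\ell,t)-g^{n,\tau}\psi(0,t)\big)\,dt .
\end{multline}
Here $\psi^h,\psi^h_t,p^\tau,g^{n,\tau},v^\tau$ converge uniformly to $\psi,\psi_t,p,g,v$, and $f^\tau\to f$ in $L_2(D)$. Since $v^\tau_x$ is bounded in $L_2(D)$, it converges weakly to $v_x$.

It remains to treat $B^n$. Fix $\delta>0$. For large $n$, uniformly in $(x,t)$, the two grid values of the state that enter $B^n(x,t)$ lie within $\delta-1/n$ of $v(x,t)$. By \eqref{bn},
\begin{equation}\label{squeeze}
b(v-\delta)\le B^n\le b(v+\delta)\qquad\text{on }[0,\ell)\times[0,T].
\end{equation}
So a subsequence of $B^n$ converges weakly in $L_2(D)$ to some $B$. This limit satisfies \eqref{squeeze} a.e.\ for every $\delta>0$, whence $b(v)^-\le B\le b(v)^+$ a.e. At $t=0$, \eqref{squeeze} shows that $B^n(x,0)\to b(\Phi(x))$ boundedly wherever $\Phi(x)\ne v^1,\dots,v^J$, that is, almost everywhere. Hence \eqref{approx} tends to \eqref{weak}.

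Finally, $v^\tau\to v$ uniformly and $\Gamma^\tau\to\Gamma$ in $L_2(0,T)$, so
\[
\n I_n([g]_n)=\|v^\tau(\ell,\cdot)-\Gamma^\tau\|_{L_2(0,T)}^2\to\n J(g).\qedhere
\]
\end{proof}

\subsection{Existence of the Optimal Control and Convergence of the Discrete Problems}

\begin{proof}[Proof of Theorems \ref{existence} and \ref{convergence}]
Let $g\in\n G_R$. By Lemma~\ref{maps}(b), Theorem~\ref{limit} applies to $\n Q_ng$. So $v(x,t;g)$ exists, it is unique by Lemma~\ref{unique}, and $\n I_n(\n Q_ng)\to\n J(g)$.

Now take any $[g]_n$ as in Theorem~\ref{convergence}; such a sequence exists, for instance with $\ep_n=1/n$. Recall that $W_2^1(0,T)$ embeds compactly in $C[0,T]$. By Lemma~\ref{maps}(c), every subsequence of $g^n$ has a further subsequence that converges weakly in $W_2^1(0,T)$ and uniformly to some $g_*$. Weak lower semicontinuity of the norm gives $g_*\in\n G_R$. Along this subsequence, Theorem~\ref{limit} yields, for every $g\in\n G_R$,
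\[
\n J(g_*)=\lim\n I_n([g]_n)=\lim\n I_{n*}\le\lim\n I_n(\n Q_ng)=\n J(g).
\]
Hence $g_*\in\n G_*$, which proves Theorem~\ref{existence}, and $\n I_{n*}\to\n J_*$ along the subsequence. Since the first subsequence was arbitrary, the full sequence $\n I_{n*}$ tends to $\n J_*$. Assertion (a) is part of Theorem~\ref{limit}.

For (b) and (c), write $\hat v^\tau=V^n+d_n\chi$, where $\chi=\big(\frac{x-x_{m-1}}h\big)_+\big(1-\frac t\tau\big)_+$. We have $|d_n|\le\sqrt h\,\|\Phi'\|_{L_2}+h\max|p|\le C\sqrt h$, and direct integration gives
\[
\max|d_n\chi|\le C\sqrt h,\qquad
\|d_n\chi_x\|_{L_2(D)}^2=\frac{\tau d_n^2}{3h}\le C\tau,\qquad
\|d_n\chi_t\|_{L_2(D)}^2=\frac{hd_n^2}{3\tau}\le C\frac{h^2}{\tau}.
\]
The first two relations and (a) give (b). A uniformly convergent sequence converges weakly in $W_2^{1,1}(D)$ exactly when it is bounded there, so the third relation gives (c).
\end{proof}

\subsection{Two Examples}

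The proofs above do not use these examples. They show why the two departures from the wording of \cite{AP} are necessary.

\begin{example}\label{corner}
Let $\Phi\equiv-1$, $p\equiv1$ and $m=\lceil n^{1/4}\rceil$. Then $d_n=-h$ and $hd_n^2/\tau=h^3/\tau\to\infty$. Whatever the controls, $\|\hat v^\tau_t\|_{L_2(D)}\to\infty$, so no subsequence of $\hat v^\tau$ converges weakly in $W_2^{1,1}(D)$. The proof of Theorem 5 in \cite{AP} misses this because it uses the time difference of \eqref{last} also at $k=1$.
\end{example}

\begin{example}\label{mushy}
Let $b(v)=v$ for $v<0$ and $b(v)=v+1$ for $v\ge0$. Take $T=2$, $\Phi\equiv-1$, $f\equiv1$ and $p=g=0$. Then $v=\min(t-1,0)$ satisfies \eqref{weak} with $B=t-1$, and by Lemma~\ref{unique} it is the only weak solution. It equals the transition temperature on half of $D$; this is the familiar mushy region produced by volume heating \cite{At}. The choice $B=\min(t-1,0)$ is also admissible, but it violates \eqref{weak} for $\psi=T-t$. So if \eqref{weak} were required for every admissible $B$, there would be no solution and $\n J(0)$ would be undefined. The example also shows that the sets $\{v=v^j\}$ can have positive measure, so the conclusion of \cite[Corollary 1]{AP} is not available for the solutions constructed by the scheme.
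\end{example}

\end{document}
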